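# Folding the unit interval: short proofs of the sharp bounds between Spearman's rho and Spearman's footrule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokol Bukovšek and Stopar found the sharp lower bound for Spearman's rho in terms of Spearman's footrule. The known proofs approximate a copula by shuffles and then rearrange its mass. We obtain the bound by taking the expectation of one pointwise inequality, which follows from the triangle inequality and convexity. The proof folds the unit interval at its midpoint. Folding it several times gives a short proof of the exact upper boundary, recently found by Ansari and Rockel using optimal transport duality.

## 1. Statements and earlier work

A *copula* $C$ is the joint distribution function of a pair $(U,V)$ of random variables, each uniform on $[0,1]$. Spearman's rho and Spearman's footrule are
$$
\rho(C)=12\int_0^1\!\!\int_0^1 C(u,v)\,du\,dv-3,\qquad \phi(C)=6\int_0^1 C(u,u)\,du-2 .
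$$
The copula is a *shuffle of $M$* if $V=T(U)$, where $T$ cuts $[0,1]$ into finitely many intervals, permutes them, and possibly reflects some of them.

The main theorem of Kokol Bukovšek and Stopar is the following.

**Theorem 1** ([1, §5]). *Every copula $C$ satisfies*
$$
\rho(C)\ \ge\ \frac{2\sqrt3}{9}\,\bigl(1+2\phi(C)\bigr)^{3/2}-1 .
$$
*For every value of $\phi$ in its range $[-\frac12,1]$, equality is attained by a shuffle of $M$.*

They combine it with estimates for the upper boundary. Put $w(x)=1-\frac23(1-x)^2$. Define
$$
r(x)=2x+\tfrac12-\tfrac{\sqrt3}{9}(1+2x)^{3/2}\qquad\text{for } -\tfrac12\le x\le-\tfrac18 .
$$
Extend $r$ to $[-\frac12,1]$ by linear interpolation through $(-\frac18,\frac18)$ and the points $(1-\frac3{2n},\,1-\frac3{2n^2})$, $n\ge2$, and by $r(1)=1$.

**Theorem 2** ([1, §7]). *The set $\Omega$ of all pairs $(\phi(C),\rho(C))$ is*
$$
\Omega=\Bigl\{(x,y):\ -\tfrac12\le x\le1,\ \ \tfrac{2\sqrt3}{9}(1+2x)^{3/2}-1\le y\le s(x)\Bigr\},
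$$
*where $s$ is concave and $r\le s\le w$.*

Tschimpke, Schreyer and Trutschnig [2] improved the estimate $r$. Ansari and Rockel then determined $s$.

**Theorem 3** ([3]). *Let $-\frac12\le x<1$ and $m=(1-x)/3$. Choose positive integers $n,k$ with $|n-k|=1$ such that $m$ lies between $\frac1{2n}$ and $\frac1{2k}$ and is at least as close to $\frac1{2n}$ as to $\frac1{2k}$. Put $\Delta=|m-\frac1{2n}|$. Then*
$$
\max\{\rho(C):\phi(C)=x\}=w(x)+6\Delta^2-\frac{4\Delta^{3/2}}{\sqrt{nk}} .
$$

### Earlier proofs

The proof of Theorem 1 in [1] occupies three sections. It symmetrizes the copula and approximates it by doubly symmetric shuffles. A four-case procedure then moves all the mass to the two diagonals, and copulas supported there are treated separately.

The simplest earlier proof that I know is in [2]. It still passes to symmetric shuffles by density and then uses a mass-rearrangement argument. The paper [3] quotes Theorem 1 from [1].

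The bound $s\le w$ is the Cauchy–Schwarz inequality, as observed in [2] for shuffles and in [3] directly. Theorem 3 is proved in [3] by constructing a coupling and a periodic Kantorovich potential, then verifying global dual feasibility and equality on the support. That paper also proves that the maximizer is unique, which is neither used nor reproved here.

### What is new

The three theorems are known. The contribution is their proofs.

* Theorem 1 follows from the single line (3) below, applied directly to an arbitrary copula. There is no symmetrization, approximation, mass shifting or case analysis. Section 2 is the complete proof, including sharpness.
* The inequality in Theorem 3 is reduced, by folding with a triangle wave, to the fact that oppositely ordered variables have the least covariance. No dual potential is needed. Theorem 2 follows in a few lines.

No result of [1]–[4] is assumed, but several ingredients should be credited. The identities (1) are standard and are also the starting point of [3]. The extremal copulas are those of [1] and [3]. The folded variables $|2U-1|$ and $|2V-1|$ are used in [4] to compare rho with Gini's gamma.

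## 2. Proof of Theorem 1

Let $(U,V)$ have copula $C$, and put $D=|U-V|$. By Fubini's theorem,
$$
\int_0^1 C(u,u)\,du=\mathbb E[1-\max(U,V)]=\tfrac12-\tfrac12\mathbb ED,
$$
$$
\int_0^1\!\!\int_0^1 C(u,v)\,du\,dv=\mathbb E[(1-U)(1-V)]=\tfrac13-\tfrac12\mathbb ED^2 .
$$
Hence
$$
\phi(C)=1-3\,\mathbb ED,\qquad \rho(C)=1-6\,\mathbb ED^2. \tag{1}
$$

**The inequality.** The variables $A=|2U-1|$ and $B=|2V-1|$ are uniform on $[0,1]$. The triangle inequality through the point $\frac12$ gives $D\le\frac{A+B}2$. In particular $0\le\mathbb ED\le\frac12$, so there is a $t\in[0,1]$ with
$$
\mathbb ED=\int_t^1 y\,dy=\frac{1-t^2}{2},\qquad\text{that is,}\qquad 1+2\phi(C)=3t^2. \tag{2}
$$
The function $g(y)=\max\{0,\,y^2-ty\}$ is convex and nondecreasing on $[0,1]$. Therefore
$$
\boxed{\,D^2-tD\ \le\ g(D)\ \le\ g\Bigl(\frac{A+B}{2}\Bigr)\ \le\ \frac{g(A)+g(B)}{2}\,} \tag{3}
$$
Taking expectations gives
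$$
\mathbb ED^2-t\,\mathbb ED\ \le\ \int_t^1(y^2-ty)\,dy .
$$
The linear terms cancel by (2), leaving $\mathbb ED^2\le(1-t^3)/3$. By (1) and (2),
$$
\rho(C)\ \ge\ 2t^3-1=\frac{2\sqrt3}{9}\bigl(1+2\phi(C)\bigr)^{3/2}-1 .
$$

**Sharpness.** Given $t\in[0,1]$ and a uniform $U$, put $V=U$ if $A\le t$ and $V=1-U$ if $A>t$. This fixes the middle interval of length $t$, and swaps and reflects the two outer intervals. So $V$ is uniform and the copula is a shuffle of $M$.

Here $D=A\,\mathbf 1_{\{A>t\}}$. Thus $\mathbb ED=(1-t^2)/2$ and $\mathbb ED^2=(1-t^3)/3$, and equality holds. As $t$ runs through $[0,1]$, the value $\phi=(3t^2-1)/2$ runs through $[-\frac12,1]$. ∎

## 3. Proof of Theorem 3

By (1),
$$
\rho(C)=w(\phi(C))-6\operatorname{Var}D. \tag{4}
$$
So we must minimize $\operatorname{Var}D$ subject to $\mathbb ED=m$. Put
$$
\ell=\frac1{2n},\qquad \kappa=\frac1{2k}-\frac1{2n},\qquad a=\sqrt{nk\Delta}.
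$$
The number $\kappa$ may have either sign, and $|\kappa|=\frac1{2nk}$. The choice of $n$ and $k$ gives $0\le a\le\frac12$ and $m=\ell+2\kappa a^2$.

Tile $[0,1]$ alternately by $k$ *red* intervals of length $a/k$ and $n$ *blue* intervals of length $(1-a)/n$. This is possible because $|n-k|=1$. If $a=0$, the red intervals are points. The midpoints of neighbouring intervals are at distance
$$
\theta=\frac a{2k}+\frac{1-a}{2n}=\ell+\kappa a .
$$
Since $1-a\ge a$, we have $\theta\ge|\kappa|a$.

### Step 1. A coupling

Split each blue interval into a central *core* of length $a/n$ and two *wings* of length $(1-2a)/(2n)$. The two wings are translates of each other by $\ell$. The red intervals, the cores and the wings have total lengths $a$, $a$ and $1-2a$.

Number the intervals of each colour from left to right. Take independent variables $R$ and $S$, uniform on $(0,1]$ and $[-a,a]$ respectively, and set
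$$
X=\bigl(\text{midpoint of red interval }\lceil kR\rceil\bigr)+\frac S{2k},
$$
$$
Y=\bigl(\text{midpoint of blue interval }\lceil nR\rceil\bigr)+\frac S{2n}.
$$
Then $X$ is uniform on the red intervals and $Y$ is uniform on the cores.

The two selected intervals are neighbours. Indeed, for $N=\min(n,k)$ we have $\lceil (N+1)R\rceil-\lceil NR\rceil\in\{0,1\}$, and interval $j$ of the rarer colour lies between intervals $j$ and $j+1$ of the other colour. Hence $X-Y=\pm\theta+\kappa S$, with a sign that depends only on $R$. Since $S$ is symmetric and $|\kappa S|\le\theta$, the distance $|X-Y|$ has the law of $\theta+\kappa S$.

Define $(U^*,V^*)$ as the following mixture:

* with probability $a$, it is $(X,Y)$;
* with probability $a$, it is $(Y,X)$;
* with probability $1-2a$, $U^*$ is uniform on the wings and $V^*$ is its translate in the other wing of the same blue interval.

Both marginals are uniform on $[0,1]$. The distance $D^*=|U^*-V^*|$ equals $\ell$ with probability $1-2a$. Otherwise it is uniform between $\theta-\kappa a=\ell$ and $\theta+\kappa a=\ell+2\kappa a$. Consequently
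$$
\mathbb ED^*=\ell+2\kappa a^2=m,\qquad
\operatorname{Var}D^*=2a\,\frac{(2\kappa a)^2}{3}-\Delta^2=\frac{2\Delta^{3/2}}{3\sqrt{nk}}-\Delta^2. \tag{5}
$$
Let $Z$ be uniform on $[0,1]$. The same description shows that
$$
|D^*-\theta|\quad\text{has the law of}\quad|\kappa|\min(Z,1-Z,a). \tag{6}
$$
Indeed, both equal $|\kappa|a$ with probability $1-2a$ and are otherwise uniform on $[0,|\kappa|a]$.

### Step 2. Optimality by folding

Let $c$ be the midpoint of a red interval, and consider the triangle wave
$$
F(u)=\operatorname{dist}(u,\ c+2\theta\mathbb Z),\qquad u\in\mathbb R .
$$
It is 1-Lipschitz and satisfies $F(u)+F(u+\theta)=\theta$. Therefore
$$
|F(u)+F(v)-\theta|=|F(v)-F(u+\theta)|\le|v-u-\theta| .
$$
Let $(U,V)$ be any pair with uniform marginals and $\mathbb ED=m$. Put $P=F(U)$ and $Q=F(V)$. Taking $u=\min(U,V)$ and $v=\max(U,V)$ gives
$$
|D-\theta|\ \ge\ |P+Q-\theta|. \tag{7}
$$

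The map $F$ sends each half of a red interval isometrically onto $[0,\frac a{2k}]$, and each half of a blue interval isometrically onto $[\frac a{2k},\theta]$. So $P$ and $Q$ have density $2k$ on the first range and $2n$ on the second. Equivalently, each has the law of $q(Z)$, where $q$ is the increasing function
$$
q(z)=\ell z+\kappa\min(z,a),\qquad 0\le z\le1 .
$$
Because $a\le\frac12$,
$$
q(z)+q(1-z)-\theta=\kappa\min(z,1-z,a). \tag{8}
$$

We now use the classical Hoeffding–Fréchet inequality $\mathbb E[PQ]\ge\mathbb E[q(Z)q(1-Z)]$. To prove it, write
$$
\mathbb E[PQ]=\int_0^\infty\!\!\int_0^\infty\Pr(P>y,\ Q>y')\,dy\,dy' .
$$
The integrand is at least $\max\{0,\Pr(P>y)+\Pr(Q>y')-1\}$. Equality holds for the pair $(q(Z),q(1-Z))$, because the two events then place $Z$ in intervals at opposite ends of $[0,1]$.

Apart from $2\,\mathbb E[PQ]$, every term in the expansion of $\mathbb E(P+Q-\theta)^2$ depends only on the marginals. So (7), (8) and (6) give
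$$
\mathbb E(D-\theta)^2\ \ge\ \mathbb E(P+Q-\theta)^2\ \ge\ \mathbb E\bigl(q(Z)+q(1-Z)-\theta\bigr)^2=\mathbb E(D^*-\theta)^2 .
$$
Since $\mathbb ED=\mathbb ED^*$, this says $\operatorname{Var}D\ge\operatorname{Var}D^*$. The theorem follows from (4) and (5). ∎

## 4. Proof of Theorem 2

Let $s(x)=\max\{\rho(C):\phi(C)=x\}$. For $x<1$ this maximum is given by Theorem 3. For $x=1$, (1) forces $D=0$ almost surely, so $s(1)=1$.

Mixtures of copulas are copulas, and $\phi$ and $\rho$ are affine. Hence $\Omega$ is convex. It follows that $s$ is concave, and that each vertical section of $\Omega$ is the whole interval from the minimum in Theorem 1 to $s(x)$. By (4), $s\le w$.

For $x\in[-\frac12,-\frac18]$, take $n=1$, $k=2$ and $\Delta=(1+2x)/6$. Then
$$
s(x)=-\tfrac12+6\Delta-2\sqrt2\,\Delta^{3/2}=r(x).
$$
At $x=1-\frac3{2n}$ we have $\Delta=0$, so $s(x)=1-\frac3{2n^2}=r(x)$. On each remaining interval, $r$ is a chord of the concave function $s$. Hence $r\le s$. ∎

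For Theorem 2 alone, Step 2 of Section 3 can be omitted. The maximum $s(x)$ exists because the set of copulas is compact in the uniform norm, and the proof of $r\le s$ needs only the couplings of Step 1.

## 5. Two by-products of the proof of Theorem 1

**The minimizer is unique.** Suppose equality holds in Theorem 1. Then all three inequalities in (3) are almost surely equalities.

If $\max(A,B)>t$, the third equality forces $A=B$, because $g$ is strictly convex on $[t,1]$. The second then forces $D=A>0$, so $V=1-U$.

If $\max(A,B)<t$, then $D<t$, and the first equality forces $D=0$.

The remaining event has probability zero. So the shuffle in Section 2 is the only minimizer.

**The same shuffle maximizes every convex cost.** Let $h$ be continuous and convex on $[0,1]$, normalized by $h(0)=0$, and let $t$ be as in (2). Then
$$
\mathbb E\,h(D)\le\int_t^1h(y)\,dy,
$$
with equality for the shuffle in Section 2.

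For $t>0$, repeat (3) with $g(y)=\max\{0,\,h(y)-y\,h(t)/t\}$. This function is convex and nondecreasing, vanishes on $[0,t]$, and equals $h(y)-y\,h(t)/t$ on $[t,1]$. The linear terms again cancel by (2).

For $t=0$, we have $\mathbb ED=\frac12$, so $D=\frac{A+B}2$ almost surely. Convexity of $h$ then gives the bound directly.
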